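\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Refuting Perfect Matchings Takes Linear Degree\\ or Exponential Coefficients}
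\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a degree does the Sum of Squares (SoS) proof system need to refute that a graph on an odd number $n$ of vertices has a perfect matching, or a $t$-regular spanning subgraph with $t$ odd? The bound $\Omega(n/\log n)$ is known for random regular graphs (Austrin and Risse) and for spectral expanders (Biswas and Nenadov), and it is open whether the logarithm is needed. We remove it for all refutations whose multipliers are not exponentially large. On random regular graphs of large constant degree we get the optimal bound $\Omega(n)$ for every odd $t$, including perfect matchings. On every $d$-regular graph with a constant two-sided spectral gap we get $\Omega(n\min\{t,d-t\})$, once $t$ and $d-t$ exceed a constant. With no assumption on coefficients, we show that the matching polytope of such a random regular graph has Lasserre rank $\Theta(n)$.
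\end{abstract}

\section{Introduction}

Some statements are obviously true and yet hard to prove with limited means. Proof complexity, which goes back to Cook and Reckhow \cite{CR79}, makes this precise by fixing a proof system and asking for the cheapest proof in it. The Sum of Squares (SoS) system is among the strongest for which this question can be answered. Its main cost measure is degree, and lower bounds on degree are also lower bounds for the Lasserre hierarchy of semidefinite programs.

The statement considered here is the handshake lemma. For a graph $G=(V,E)$ on $n$ vertices and $\mathbf b\in\Z^V$, let $\Card(G,\mathbf b)$ be the system
\[
 x_e\in\{0,1\}\quad(e\in E),\qquad\qquad g_v(x):=\sum_{e\ni v}x_e-b_v=0\quad(v\in V).
\]
It has no solution when $\sum_v b_v$ is odd. We write $\mathbf t=(t,\dots,t)$. The system $\PM(G)=\Card(G,\mathbf 1)$ says that $G$ has a perfect matching, and for a $d$-regular graph the case $t=d/2$ is the \emph{even colouring} formula.

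Austrin and Risse \cite{AR22} proved that for odd $n$ and $t$, refuting $\Card(G,\mathbf t)$ on a random $d$-regular graph takes degree $\Omega(n/\log n)$ in SoS and in Polynomial Calculus (PC). Biswas and Nenadov \cite{BN25} obtained the same bound for all $d$-regular graphs with $d$ large and $\lambda<\eps d$. Both proofs embed a hard instance as a topological minor. That instance is full of short cycles, so in a graph of logarithmic girth only $O(n/\log n)$ of its vertices fit. Biswas and Nenadov ask whether their bound is tight, and point out that a linear bound would need an argument of a different kind.

We give two such arguments. An SoS refutation is an identity $\sum_v p_vg_v+\sum_i s_i^2=-1$ on $\{0,1\}^E$, and we call $\max_{v,x}|p_v(x)|$ its \emph{height}. For fixed $d$, a refutation of degree $o(n)$ with coefficients of size $2^{o(n)}$ has height $2^{o(n)}$.

\begin{theorem}[Random Regular Graphs]\label{thm:random}
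There is $d_0$ such that for every even $d\ge d_0$ there is $c>0$ with the following property. Let $G$ be a uniformly random $d$-regular graph on an odd number $n$ of vertices. With probability $1-o(1)$, for every odd $1\le t\le d$, every SoS refutation of $\Card(G,\mathbf t)$ has degree at least $cn$ or height at least $2^{cn}$.
\end{theorem}

For the maximum matching problem the same proof needs no assumption on height.

\begin{corollary}[Lasserre Rank]\label{cor:lasserre}
For $d$, $n$ and $G$ as above there is $c>0$ such that, with probability $1-o(1)$, level $\lfloor cn\rfloor$ of the Lasserre hierarchy for maximum matching in $G$ has value at least $n/2-2^{-cn}$. Since no matching has more than $(n-1)/2$ edges, the matching polytope of $G$ has Lasserre rank $\Theta(n)$.
\end{corollary}

Our second theorem needs no randomness. It allows any constant spectral gap and any degree $d$, which may grow with $n$.

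\begin{theorem}[Spectral Expanders]\label{thm:expander}
For every $\gamma\in(0,1)$ there are $t_0$ and $c>0$ with the following property. Let $G$ be an $(n,d,\lambda)$-graph with $n$ odd and $\lambda\le(1-\gamma)d$, and let $t$ be odd with $\tau:=\min\{t,d-t\}\ge t_0$. Then every SoS refutation of $\Card(G,\mathbf t)$ has degree at least $c\tau n$ or height at least $2^{c\tau n}$.
\end{theorem}

The multipliers $p_v=-g_v/\sum_u g_u^2$ always give a refutation of height at most $1$ and degree at most $|E|+1$. So the degree bound of Theorem \ref{thm:random} is optimal up to a constant, and so is that of Theorem \ref{thm:expander} whenever $\tau=\Omega(d)$. In particular, even colouring formulas on expanders of large degree require degree linear in the number of variables, or exponential height.

These results do not settle the question of Biswas and Nenadov in full. We do not exclude refutations of degree $o(n)$ and height $2^{\Omega(n)}$, we prove nothing about PC, and for small $t$ we need $G$ to be random.

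\paragraph{Proof overview.}
For Theorem \ref{thm:random} we expose all of $G$ except for a matching $M$ on a set $T$ of $\Omega(n)$ vertices. Take $t=1$. For each odd set $U\subseteq T$ we match $V\setminus U$ using exposed edges, and add the edges of $M$ that lie inside $U$. The number of unmatched vertices is then the number of edges of $M$ leaving $U$. Every polynomial of degree at most $cn$ becomes a function of $U$ in a space of dimension $2^{\eps n}$. The key point is that this space is \emph{fixed before $M$ is exposed}. As far as this space is concerned, $M$ is a random matching of the complete graph on $T$, so the girth of $G$ no longer matters. We finish with the smoothing theorem that OpenAI \cite{OAI26} recently used to bound the semidefinite extension complexity of the matching polytope.

For Theorem \ref{thm:expander} we use the circle method. The number of solutions is a sum over phases $\theta\in\Z_q^V$, with one peak at $\theta=0$ and another at the antipodal point. When the degree sum is odd, the two peaks cancel. We reverse the sign of one of them. The spectral gap makes the region between the peaks exponentially light, and the resulting functional is therefore almost a pseudo-expectation.

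Section \ref{sec:prelims} collects the background. Section \ref{sec:cuts} treats odd cuts of a random matching, and Section \ref{sec:fourier} constructs the Fourier functional. Section \ref{sec:subgraphs} finds the subgraphs needed in an expander. Section \ref{sec:proofs} proves the results above, and Section \ref{sec:related} discusses related work and open problems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Proof Complexity Preliminaries}

We treat polynomials as functions on $\{0,1\}^E$. This gives the prover the Boolean axioms and negated variables for free. Let $\Sigma_k$ be the set of sums of squares of polynomials of degree at most $k$, and write $\binom{m}{\le k}=\sum_{j\le k}\binom mj$. For $S\subseteq E$ let $\chi_S(x)=(-1)^{\sum_{e\in S}x_e}$.

\begin{definition}[Refutations And The Gap]
An SoS refutation of $\Card(G,\mathbf b)$ is an identity $\sum_vp_vg_v+\sum_is_i^2=-1$ on $\{0,1\}^E$. Its degree is the maximum of the numbers $\deg p_v+1$ and $2\deg s_i$, and its height is $\max_{v,x}|p_v(x)|$. We put
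\[
 \Phi=\sum_v g_v^2,\qquad \gap_k(G,\mathbf b)=\sup\{\eps:\ \Phi-\eps\in\Sigma_k\}.
\]
\end{definition}

Fixing variables to constants increases neither degree nor height. If $G$ is $d$-regular and $n$ is odd, then $d$ is even, and the substitution $x_e\mapsto1-x_e$ exchanges the odd values $t$ and $d-t$. We may therefore always assume $t\le d/2$.

\begin{definition}[Lasserre Hierarchy For Matching]\label{def:lasserre}
The value of level $k$ is the infimum of the numbers $z$ for which
\[
 z-\sum_ex_e=\sigma_0+\sum_v\sigma_v\Big(1-\sum_{e\ni v}x_e\Big)\quad\text{on }\{0,1\}^E,\qquad\text{with }\sigma_0,\sigma_v\in\Sigma_k.
\]
The Lasserre rank is the least level that gives the true optimum for every linear objective. It is at most $|E|$.
\end{definition}

\begin{lemma}[Height Versus Gap]\label{lem:height}
Suppose $G$ has $n$ vertices and $m$ edges, and $\Card(G,\mathbf b)$ has a refutation of degree at most $k$ and height $A$. Then
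\[
 \gap_k(G,\mathbf b)\ge\Big(nA^2\tbinom{m}{\le k}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Write $p_v=\sum_{|S|\le k}a_S\phi_S$ with $a_S\ge0$ and $\phi_S=\pm\chi_S$, and put $C_v=(\sum_Sa_S)^2$. By Cauchy--Schwarz and Parseval, $C_v\le\binom m{\le k}A^2$. Moreover
\[
 C_v-p_v^2=\tfrac12\sum_{S,S'}a_Sa_{S'}(\phi_S-\phi_{S'})^2\in\Sigma_k .
\]
Let $\eta=1/\sum_vC_v$. Since $-\sum_vp_vg_v=1+\sum_is_i^2$, we have
\[
 \Phi-\eta=\sum_v(g_v+\eta p_v)^2+2\eta\sum_is_i^2+\eta^2\sum_v(C_v-p_v^2)\in\Sigma_k.\qedhere
\]
\end{proof}

\subsection{Graph Theory Preliminaries}

For disjoint sets $S,T$ we write $e_G(S,T)$ for the number of edges between them. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, have absolute value at most $\lambda$. If $\lambda\le(1-\gamma)d$, then every $z\in\R^V$ satisfies
\begin{equation}\label{eq:spectral}
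 \sum_{uv\in E}(z_u+z_v)^2\ge\gamma d\|z\|^2,\qquad
 \sum_{uv\in E}(z_u-z_v)^2\ge\gamma d\Big(\|z\|^2-\frac1n\Big(\sum_vz_v\Big)^2\Big).
\end{equation}
Taking $z=\mathbf 1_S$ in the second inequality gives
\begin{equation}\label{eq:cheeger}
 e_G(S,V\setminus S)\ge\gamma d|S|/2\qquad\text{whenever }|S|\le n/2 .
\end{equation}

\begin{lemma}[Tutte's $f$-Factor Theorem \cite{Tut52}]\label{lem:tutte}
Let $F$ be a graph and $f:V(F)\to\Z_{\ge0}$, and write $f(S)=\sum_{v\in S}f(v)$. Then $F$ has a spanning subgraph with degrees $f$ if and only if, for all disjoint $S,T\subseteq V(F)$,
\[
 f(S)-f(T)+\sum_{v\in T}\deg_{F-S}(v)\ge o(S,T),
\]
where $o(S,T)$ is the number of components $C$ of $F-(S\cup T)$ with $f(C)+e_F(C,T)$ odd.
\end{lemma}

The next statement combines Lemmas 4.1 and 4.2 of \cite{BN25}, the latter with $C=2$.

\begin{lemma}[Biswas And Nenadov]\label{lem:BN}
Let $d$ be sufficiently large, let $G$ be an $(n,d,\lambda)$-graph with $\lambda<d/300$, and let $G'\subseteq G$ have minimum degree at least $d-2$. If $G'$ has an even number of vertices, then it has a perfect matching. For every even $2\le f\le d/2$, the graph $G'$ has a spanning $f$-regular subgraph.
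\end{lemma}

\subsection{Probabilistic Tools}

\begin{lemma}[Chernoff Bounds]\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$. Then $\Pr[X\le\E X/2]\le e^{-\E X/8}$, and $\Pr[X\ge2\nu]\le e^{-\nu/3}$ for every $\nu\ge\E X$.
\end{lemma}

In the \emph{configuration model} \cite{Bol80}, each vertex has half-edges labelled $1,\dots,d$, and all half-edges are paired uniformly at random. For fixed $d$ the resulting multigraph is simple with probability bounded away from $0$. Conditioned on being simple, it is a uniformly random $d$-regular graph.

\begin{lemma}[Friedman \cite{Fri08}]\label{lem:friedman}
For fixed $d\ge3$, a uniformly random $d$-regular graph on $n$ vertices is an $(n,d,2\sqrt{d-1}+0.01)$-graph with probability $1-o(1)$.
\end{lemma}

\begin{lemma}[Internal Pairs]\label{lem:pairs}
Fix $\rho>0$. Take a uniformly random perfect matching on $P$ points and a fixed set $B$ of at least $\rho P$ points. With probability $1-o(1)$ as $P\to\infty$, at least $\rho^2P/2$ points of $B$ are matched into $B$.
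\end{lemma}

\begin{proof}
The expected number of such points is $|B|(|B|-1)/(P-1)\ge(1-o(1))\rho^2P$. Two disjoint pairs both occur with probability $1/((P-1)(P-3))$, and two distinct overlapping pairs never do. So the variance is $O(P)$, and Chebyshev's inequality applies.
\end{proof}

\section{Odd cuts of a random matching}\label{sec:cuts}

Let $T$ be a set of even size $N$. For a perfect matching $M$ on $T$ and an odd set $U\subseteq T$, let $\cut_M(U)\ge1$ be the number of pairs of $M$ with exactly one point in $U$.

\begin{proposition}[Random Cuts]\label{prop:cuts}
There is an absolute constant $c_1>0$ such that the following holds for all large even $N$. Let $\cW$ be a linear space of real functions on the odd subsets of $T$, with $\dim\cW\le2^{c_1N}$. Let $M$ be a uniformly random perfect matching on $T$. With probability at least $1-2^{-c_1N}$, there is no $\eps>2^{-c_1N}$ for which $\cut_M-\eps$ is a sum of squares of members of $\cW$.
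\end{proposition}

The main theorem of \cite{OAI26} says that for constant $\eps$ no small space works for \emph{all} $M$. We need the conclusion for \emph{most} $M$ and for exponentially small $\eps$. It follows from the same construction and the same two lemmas, which we now recall.

Fix an even $h$ and take $L$ disjoint \emph{cells} of $h$ points each. Put $b_1=1$ and $b_i=0$ for $i>1$.
\begin{itemize}
\item $X_i$ is the family of subsets of cell $i$ of size $w_i$, where $w_i\in\{h/2,h/2+1\}$ and $w_i\equiv b_i\pmod2$.
\item $Y_i$ is the set of vectors in $\{0,1\}^4$ whose sum is congruent to $b_i$ modulo $2$. We identify it with $\mathbb F_2^3$ through the first three coordinates.
\item A \emph{layout} $\omega_i$ of cell $i$ consists of an ordered list of four distinct \emph{terminals} and a perfect matching of the other $h-4$ points.
\end{itemize}
For $\omega=(\omega_i)$ and $y\in Y=\prod_iY_i$, let $\pi^\omega_y$ be the uniform distribution on those $U\in\prod_iX_i$ that split no pair of any layout and that have indicator vector $y_i$ on the terminals of cell $i$, for every $i$. We identify $U$ with the union of its components, which is an odd set.

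The characters $\psi_\alpha$ of $Y$ are indexed by $\alpha\in(\mathbb F_2^3)^L$. The \emph{block degree} of $\psi_\alpha$ is $|\{i:\alpha_i\ne0\}|$, and $\dist(\alpha,\beta)=|\{i:\alpha_i\ne\beta_i\}|$. A function has block degree at most $K$ if it is a combination of characters of block degree at most $K$. The following is the Local Averaging Lemma of \cite[Section 2]{OAI26}, with four terminals, substituted into the Fourier Smoothing Theorem of \cite[Section 4]{OAI26}.

\begin{theorem}[Smoothing \cite{OAI26}]\label{thm:smoothing}
For every $\mu>1$ there is an even $h$ such that the following holds for all $L,r\ge1$. Let $F$ map $\prod_iX_i$ to real positive semidefinite $r\times r$ matrices of trace at most $B$. Then for each $\omega$ there are real matrix-valued functions $H_\alpha=\sum_\beta\widehat H_{\alpha,\beta}\psi_\beta$ on $Y$, each with $r$ columns, such that
\[
 \E_{U\sim\pi_y^\omega}F(U)=\sum_\alpha H_\alpha(y)^{\mathsf T}H_\alpha(y)\qquad(y\in Y).
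\]
Moreover, if the layouts are independent and uniform, then the matrices
$C_\alpha=\sum_\beta\mu^{\dist(\alpha,\beta)}\widehat H_{\alpha,\beta}\widehat H_{\alpha,\beta}^{\mathsf T}$
satisfy $\E_\omega\sum_\alpha\|C_\alpha\|_F^2\le2^LB^2$.
\end{theorem}

For large $L$, Lemma \ref{lem:friedman} gives an $(L,4,3.5)$-graph $\Gamma$ on the set of cells. Assign the four edges at cell $i$ to the four coordinates of $y_i$. For an edge $e$ of $\Gamma$, let $\sigma_e(y)$ be $1$ if its two coordinates agree and $-1$ otherwise. Put
\[
 \sigma_J=\prod_{e\in J}\sigma_e,\qquad \nu=\sum_e\frac{1-\sigma_e}2,\qquad K=\lfloor L/300\rfloor .
\]
The next lemma is the standard pseudo-expectation for Tseitin formulas \cite{Gri01,Sch08}, adapted to block degree as in \cite{OAI26}.

\begin{lemma}[Parity Functional]\label{lem:tseitin}
Let $\pE f=\sum_{|J|\le L/2}\E_y[f\sigma_J]$, where $J$ ranges over sets of edges of $\Gamma$ and $y$ is uniform in $Y$. Then $\pE1=1$, $\pE\nu=0$ and $|\pE f|\le4^L\,\E_y|f|$. If $f$ has block degree at most $K$, then $\pE f^2\ge0$.
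\end{lemma}

\begin{proof}
The bound on $|\pE f|$ holds because $\Gamma$ has $2L$ edges. Each $\sigma_J$ is a character up to sign. Let $S_1$, $S_0$ and $Z$ be the sets of cells at which $J$ contains all, none, and some but not all of the four edges. The block degree of $\sigma_J$ is $|Z|$, and no edge joins $S_0$ to $S_1$. If $|S_1|\le|S_0|$, then \eqref{eq:cheeger} gives $|S_1|/4\le4|Z|$, so $|J|\le2(|S_1|+|Z|)\le34|Z|$. The other case is symmetric, and hence
\begin{equation}\label{eq:block}
 \min\{|J|,2L-|J|\}\le34|Z| .
\end{equation}
In particular the functions $\sigma_J$ with $|J|\le L/2$ are orthonormal. So $\pE$ equals $1$ on each of them, and vanishes on every character that is not proportional to one of them. This gives $\pE1=1$ and $\pE\nu=0$.

Call two characters of block degree at most $K$ \emph{related} if their product is $\pm\sigma_J$ with $|J|\le L/2$. By \eqref{eq:block} we then have $|J|\le68K\le L/4$, so this is an equivalence relation. Choose a representative $\psi$ of each class and write $f=\sum_\psi\sum_{|J|\le L/4}a_{\psi,J}\,\psi\sigma_J$, where each inner sum runs over one class. Then $\pE f^2=\sum_\psi(\sum_Ja_{\psi,J})^2\ge0$.
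\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cuts}]
Take $\mu=2^{6000}$ and the corresponding $h$. Put $L=\lfloor N/h\rfloor$ and $c_1=1/(2h)$, so that $r=\dim\cW\le2^L$. We may assume $r\ge1$.

We generate $M$ as follows. Order $T$ uniformly at random, cut the order into $L$ cells, and pair the leftover points consecutively. Choose independent uniform layouts $\omega$ and include their pairs. For each edge of $\Gamma$, pair the two corresponding terminals. The matching $M$ is uniform because the order is. It thus suffices to fix the order and bound the probability over $\omega$. Note that $\cut_M(U)=\nu(y)$ on the support of $\pi^\omega_y$.

Choose odd sets $U_1,\dots,U_r$ that maximise the absolute value of the determinant of a basis of $\cW$ evaluated on them. Let $w=(w_1,\dots,w_r)$ be the basis with $w_j(U_i)=\delta_{ij}$. By Cramer's rule, $|w_j|\le1$ everywhere. Apply Theorem \ref{thm:smoothing} to $F=ww^{\mathsf T}$ with $B=r$. By Markov's inequality, $\sum_\alpha\|C_\alpha\|_F^2\le4^Lr^2$ with probability at least $1-2^{-L}$. Fix such an $\omega$. There are $8^L$ matrices $C_\alpha$, each of rank at most $8^Lr$, so Cauchy--Schwarz gives
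\begin{equation}\label{eq:mass}
 \sum_{\alpha,\beta}\mu^{\dist(\alpha,\beta)}\|\widehat H_{\alpha,\beta}\|_F^2=\sum_\alpha\tr C_\alpha\le16^Lr^{3/2}.
\end{equation}

Suppose that $\cut_M-\eps=\sum_is_i^2$ with $\eps>0$ and $s_i\in\cW$. Then $\cut_M-\eps=w^{\mathsf T}Pw$ for a positive semidefinite $P$ with $\tr P=\sum_j\sum_is_i(U_j)^2\le rN$. Averaging over $\pi^\omega_y$ gives
\[
 \nu(y)-\eps=\sum_\alpha\|f_\alpha(y)\|_F^2,\qquad\text{where }f_\alpha=\psi_\alpha H_\alpha P^{1/2}.
\]
In particular $\sum_\alpha\E_y\|f_\alpha\|_F^2\le N$. Write $f_\alpha=f_\alpha'+f_\alpha''$, where $f'_\alpha$ collects the characters of block degree at most $K$. The character $\psi_\alpha\psi_\beta$ has block degree $\dist(\alpha,\beta)$, so \eqref{eq:mass} yields
\[
 \Delta:=\sum_\alpha\E_y\|f_\alpha''\|_F^2\le\mu^{-K}\cdot rN\cdot16^Lr^{3/2}\le\mu^{-K}N2^{7L}.
\]
We have $\|f_\alpha\|_F^2-\|f'_\alpha\|_F^2=\langle f_\alpha'',f_\alpha+f'_\alpha\rangle$. By Cauchy--Schwarz, the sum of these differences over $\alpha$ has mean absolute value at most $2\sqrt{N\Delta}$. Lemma \ref{lem:tseitin} now gives
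\[
 -\eps=\pE(\nu-\eps)\ge\sum_\alpha\pE\|f_\alpha'\|_F^2-4^L\cdot2\sqrt{N\Delta}\ge-2N2^{6L}\mu^{-K/2}.
\]
Since $\mu^{K/2}\ge2^{10L-3000}$, we get $\eps\le2^{-L}\le2^{-c_1N}$ for large $N$.
\end{proof}

\section{A Fourier functional}\label{sec:fourier}

Let $q\ge4$ be even and $\zeta=e^{2\pi i/q}$. For a graph $H$ on a set $V$ of $n$ vertices and for $\theta\in\Z_q^V$, define
\[
 a(\theta)=\frac1n\sum_v\cos\frac{2\pi\theta_v}q,\qquad
 \cE_H(\theta)=\sum_{uv\in E(H)}\Big(1-\cos\frac{2\pi(\theta_u+\theta_v)}q\Big).
\]
We call $\theta$ \emph{balanced} if $|a(\theta)|\le1/2$. Let $\sgn(\theta)\in\{-1,0,1\}$ be the sign of $a(\theta)$.

\begin{lemma}[Three Signs]\label{lem:signs}
If none of $\theta_1-\theta_2$, $\theta_1-\theta_3$, $\theta_2-\theta_3$ is balanced, then
$\sgn(\theta_1-\theta_2)=\sgn(\theta_1-\theta_3)\sgn(\theta_2-\theta_3)$.
\end{lemma}

\begin{proof}
The unit vectors $z_j=(\zeta^{\theta_{j,v}})_v/\sqrt n\in\mathbb C^V$ satisfy $\operatorname{Re}\langle z_i,z_j\rangle=a(\theta_i-\theta_j)$. If the product of the three signs were $-1$, we could negate some of the vectors to make all three real inner products less than $-1/2$. Their sum would then have negative squared norm.
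\end{proof}

\begin{proposition}[Small Gap]\label{prop:fourier}
Let $H$ have $n\ge4$ vertices, $m$ edges and maximum degree less than $q$. Suppose that $\cE_H(\theta)\ge\Delta$ for every balanced $\theta$, and put $\delta=e^{-\Delta/32}$. Then there is $\mathbf b\in\{0,\dots,q-1\}^V$ with odd sum such that, for all $1\le k\le\Delta/8$,
\[
 \gap_k(H,\mathbf b)\le8nq^{n+3}\tbinom m{\le k}\,\delta .
\]
\end{proposition}

\begin{proof}
All expectations are uniform, with $x\in\{0,1\}^{E(H)}$, $\theta\in\Z_q^V$ and $y\in\Z_q^{E(H)}$. Let $\ell(x)_v=\sum_{e\ni v}x_e$ and $(\partial\theta)_{uv}=\theta_u+\theta_v$, so that $\theta\cdot\ell(x)=\partial\theta\cdot x$. Define the linear functional
\[
 \Lambda_{\mathbf b}(f)=\E_\theta\E_x\Big[\sgn(\theta)\,\zeta^{\theta\cdot(\ell(x)-\mathbf b)}f(x)\Big].
\]
It is real on real functions, because $\sgn(-\theta)=\sgn(\theta)$.

\paragraph{Step 1: the choice of $\mathbf b$.}
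Adding $q/2$ to every coordinate of $\theta$ multiplies the summand by $-(-1)^{\sum_v b_v}$. Hence $\Lambda_{\mathbf b}=0$ when $\sum_vb_v$ is even. Summing over all $\mathbf b\in\{0,\dots,q-1\}^V$ leaves only $\theta=0$, so $\sum_{\mathbf b}\Lambda_{\mathbf b}(1)=1$. Thus some $\mathbf b$ with odd sum has
\begin{equation}\label{eq:main-term}
 \Lambda_{\mathbf b}(1)\ge q^{-n}.
\end{equation}
Fix it and write $\Lambda=\Lambda_{\mathbf b}$.

\paragraph{Step 2: balanced phases have small overlap.}
For a real function $f$ let $\widehat f(y)=2^{-m/2}\sum_xf(x)\zeta^{y\cdot x}$. By orthogonality,
\begin{equation}\label{eq:parseval}
 \E_x\big[f(x)^2\zeta^{\theta\cdot\ell(x)}\big]=\E_y\big[\widehat f(y+\partial\theta)\overline{\widehat f(y)}\big].
\end{equation}
We claim that if $\deg f\le k$ and $\theta$ is balanced, then
\begin{equation}\label{eq:overlap}
 \E_y\big[|\widehat f(y+\partial\theta)|\,|\widehat f(y)|\big]\le\delta\tbinom m{\le k}\E_xf^2 .
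\end{equation}

Let $P_\pm(j)=1\pm\cos(2\pi j/q)$. Both functions have mean $1$ on $\Z_q$. We have $|\widehat{\chi_S}(y)|^2=\prod_{e\in S}P_-(y_e)\prod_{e\notin S}P_+(y_e)$. For $|S|,|S'|\le k$, the expectation $\E_y[|\widehat{\chi_S}(y+\partial\theta)|\,|\widehat{\chi_{S'}}(y)|]$ is therefore a product over the edges. Each factor is at most $1$ by Cauchy--Schwarz. For an edge $e\notin S\cup S'$ with $(\partial\theta)_e=j$, write $P=P_+(y_e)$ and $P'=P_+(y_e+j)$. Since $(\sqrt P+\sqrt{P'})^2\le8$, its factor is
\[
 \E\sqrt{PP'}=1-\tfrac12\E(\sqrt P-\sqrt{P'})^2\le1-\tfrac1{16}\E(P-P')^2=1-\tfrac1{16}\Big(1-\cos\frac{2\pi j}q\Big).
\]
The at most $2k$ edges of $S\cup S'$ contribute at most $4k$ to $\cE_H(\theta)$. So the product is at most $e^{-(\Delta-4k)/16}\le\delta$. Now write $f=\sum_{|S|\le k}a_S\chi_S$. The triangle inequality and the bound $(\sum_S|a_S|)^2\le\binom m{\le k}\E_xf^2$ give \eqref{eq:overlap}. For $f=1$ the same argument, together with \eqref{eq:parseval}, gives $|\E_x\zeta^{\theta\cdot\ell(x)}|\le\delta$ for balanced $\theta$.

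\paragraph{Step 3: squares are almost nonnegative.}
Let $\deg f\le k$ and put $u_y(\theta)=\widehat f(y+\partial\theta)\zeta^{-\theta\cdot\mathbf b}$. By \eqref{eq:parseval} and a change of variables,
\[
 \Lambda(f^2)=\E_y\,I_y,\qquad I_y=\E_{\theta_1,\theta_2}\big[\sgn(\theta_1-\theta_2)\,u_y(\theta_1)\overline{u_y(\theta_2)}\big].
\]
Fix $y$ with $u_y\not\equiv0$, and let
\[
 R_y=\E_{\theta_1,\theta_2}\big[|u_y(\theta_1)|\,|u_y(\theta_2)|\,\mathbf 1\{\theta_1-\theta_2\text{ is balanced}\}\big].
\]
Draw $\theta_3$ with probability proportional to $|u_y(\theta_3)|$. In $I_y$, replace $\sgn(\theta_1-\theta_2)$ by $\sgn(\theta_1-\theta_3)\sgn(\theta_2-\theta_3)$. The result is $|\E_\theta[\sgn(\theta-\theta_3)u_y(\theta)]|^2\ge0$. By Lemma \ref{lem:signs} the replacement changes the sign factor only if one of the three differences is balanced, and then by at most $2$. On average over $\theta_3$, each of the three differences accounts for an error of at most $2R_y$. Hence $I_y\ge-6R_y$. Averaging over $y$ and using \eqref{eq:overlap},
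\begin{equation}\label{eq:psd}
 \Lambda(f^2)\ge-6\delta\tbinom m{\le k}\E_xf^2 .
\end{equation}

\paragraph{Step 4: the constraints almost hold.}
Let $\mathbf e_v$ be the $v$th unit vector and $j\in\Z_q$. Shifting $\theta$ gives
\[
 \Lambda(\zeta^{jg_v}-1)=\E_\theta\Big[\big(\sgn(\theta-j\mathbf e_v)-\sgn(\theta)\big)\,\E_x\zeta^{\theta\cdot(\ell(x)-\mathbf b)}\Big].
\]
The two signs differ only if $|a(\theta)|\le2/n$, and then $\theta$ is balanced. So $|\Lambda(\zeta^{jg_v}-1)|\le2\delta$ by Step 2.

Both $\ell(x)_v$ and $b_v$ lie in $\{0,\dots,q-1\}$. Therefore $g_v^2$ is a function of $g_v$ modulo $q$, which is bounded by $q^2$ and vanishes at $0$. Its Fourier expansion has the form $g_v^2=\sum_{j\in\Z_q}c_j(\zeta^{jg_v}-1)$ with $|c_j|\le q^2$. Summing over $v$,
\begin{equation}\label{eq:constraints}
 |\Lambda(\Phi)|\le2nq^3\delta .
\end{equation}

\paragraph{Step 5: conclusion.}
Suppose $\Phi-\eps=\sum_is_i^2$ with $\eps>0$ and $\deg s_i\le k$. Then $\sum_i\E_xs_i^2\le nq^2$. By \eqref{eq:main-term}, \eqref{eq:psd} and \eqref{eq:constraints},
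\[
 \eps q^{-n}\le\eps\Lambda(1)=\Lambda(\Phi)-\sum_i\Lambda(s_i^2)\le2nq^3\delta+6nq^2\tbinom m{\le k}\delta .\qedhere
\]
\end{proof}

\section{Sparse subgraphs and prescribed degrees}\label{sec:subgraphs}

Proposition \ref{prop:fourier} needs a subgraph of small maximum degree, and it gives no control over $\mathbf b$. The two lemmas below deal with these points. In both, $G$ is an $(n,d,\lambda)$-graph with $\lambda\le(1-\gamma)d$.

\begin{lemma}[Sparse Subgraph Lemma]\label{lem:sparse}
There is $D_0=D_0(\gamma)$ such that for every integer $D$ with $D_0\le D\le d$, and for $q=2D+2$, the following holds. The graph $G$ has a spanning subgraph $H$ of maximum degree at most $2D$ with $\cE_H(\theta)\ge\gamma Dn/6$ for all balanced $\theta\in\Z_q^V$.
\end{lemma}

\begin{proof}
Write $\zeta^{\theta_v}=z_v+iz'_v$ with $z,z'$ real. Then $\|z\|^2+\|z'\|^2=n$ and $\sum_vz_v=na(\theta)$. For balanced $\theta$, \eqref{eq:spectral} gives
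\[
 \cE_G(\theta)=\frac12\sum_{uv\in E}\big((z_u-z_v)^2+(z'_u+z'_v)^2\big)\ge\frac{\gamma dn}2\big(1-a(\theta)^2\big)\ge\frac38\gamma dn .
\]
Form $H_0$ by keeping each edge independently with probability $D/d$. Each edge contributes between $0$ and $2$ to $\cE_{H_0}(\theta)$. By Lemma \ref{lem:chernoff}, the probability that some balanced $\theta$ has $\cE_{H_0}(\theta)<3\gamma Dn/16$ is at most $q^ne^{-3\gamma Dn/128}$. This is less than $1/2$ when $D_0$ is large.

By the same lemma, the expected number of edges of $H_0$ that meet a vertex of degree above $2D$ is at most $nDe^{-D/3}$. With probability at least $1/2$ there are at most twice as many. Take an outcome in which both good events occur, and delete these edges. This lowers each $\cE_{H_0}(\theta)$ by at most $4nDe^{-D/3}\le\gamma Dn/48$.
\end{proof}

\begin{lemma}[Completion Lemma]\label{lem:completion}
Let $20/\gamma^2\le t\le d/2$ and $q\le\gamma t/4$. Let $H\subseteq G$ have maximum degree less than $q$, and let $\mathbf b\in\{0,\dots,q-1\}^V$ satisfy $\sum_vb_v\equiv nt\pmod2$. Then $F=G-E(H)$ has a spanning subgraph with degrees $f(v)=t-b_v$.
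\end{lemma}

\begin{proof}
We check the condition of Lemma \ref{lem:tutte}. By \eqref{eq:cheeger}, every nonempty set $C$ of at most $n/2$ vertices has at least $(\gamma d/2-q)|C|\ge\gamma d/4$ edges of $F$ leaving it. So $F$ is connected. As $f(V)$ is even, the condition holds for $S=T=\emptyset$.

Now let $s=|S|+|T|\ge1$. All but at most one component of $F-(S\cup T)$ send at least $\gamma d/4$ edges to $S\cup T$. Hence
\[
 o(S,T)\le1+4s/\gamma\le5s/\gamma .
\]
For $z=\mathbf 1_S-\mathbf 1_T$ we have $\sum_{uv\in E}(z_u+z_v)^2\le2(ds-2e_G(S,T))$. With \eqref{eq:spectral} this gives $e_G(S,T)\le(1-\gamma/2)ds/2$. Trivially also $e_G(S,T)\le d|T|$. Averaging these two bounds with weights $2t/d$ and $1-2t/d$,
\[
 e_G(S,T)\le(1-\gamma/2)ts+(d-2t)|T| .
\]
The left side of Tutte's condition is therefore at least
\[
 (t-q)|S|-t|T|+(d-q)|T|-e_G(S,T)\ge\Big(\frac{\gamma t}2-q\Big)s\ge\frac{\gamma ts}4\ge\frac{5s}\gamma .\qedhere
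\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:random}]
There are fewer than $d$ values of $t$, so we fix an odd $t\le d/2$. We generate $G$ in the configuration model, in stages.

\begin{enumerate}
\item Let $M_0$ be the set of pairs in which both half-edges have label $1$, and let $T_0$ be the set of vertices it covers. Expose the multigraph $G_0$ formed by all other pairs. This determines $T_0$, and given $G_0$, the matching $M_0$ is uniform on $T_0$. By Lemma \ref{lem:pairs}, $|T_0|\ge n/(2d)$ with probability $1-o(1)$.

\item Greedily choose $B\subseteq T_0$ with $|B|\ge|T_0|/(d^2+1)$ whose vertices are at pairwise distance at least $3$ in $G_0$. Expose the pairs of $M_0$ that do not lie inside $B$. The unexposed pairs form a perfect matching $M$ on a known set $T\subseteq B$, and $M$ is uniform given everything exposed. By Lemma \ref{lem:pairs}, $N=|T|\ge n/(16d^5)$ with probability $1-o(1)$. Let $G'=G-M$ be the exposed multigraph.

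\item Call $(G',T)$ \emph{flexible} if for every odd $U\subseteq T$ there is a spanning subgraph $F_U\subseteq G'$ with degree $t-1$ on $U$ and degree $t$ elsewhere. We claim this holds whenever $G$ is simple and is an $(n,d,\lambda)$-graph with $\lambda<d/300$.

All edges of $G'$ that meet $T$ belong to $G_0$, so every vertex has at most one $G'$-neighbour in $T$. Thus $G'-U$ has minimum degree at least $d-2$. It has an even number of vertices, so Lemma \ref{lem:BN} gives a perfect matching $P_U$ of it. If $t=1$, take $F_U=P_U$. Otherwise add a spanning $(t-1)$-regular subgraph of the graph obtained from $G'$ by deleting the edges of $P_U$. This exists by the same lemma.

\item Suppose $(G',T)$ is flexible, and fix the subgraphs $F_U$ by a rule that does not look at $M$. Consider the functions
\[
 U\mapsto\mathbf 1\{e\in F_U\}\quad(e\in E(G')),\qquad U\mapsto\mathbf 1\{v\in U\}\quad(v\in T)
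\]
on the odd subsets of $T$. There are at most $dn$ of them. Put $k=\lfloor cn\rfloor$, and let $\cW$ be the span of their products with at most $2k+2$ factors. Choose $c=c(d)$ so small that for large $n$,
\begin{equation}\label{eq:c}
 n\,4^{cn}\tbinom{dn}{\le2k+2}\le2^{c_1n/(16d^5)} .
\end{equation}
Then $\dim\cW\le2^{c_1N}$, and $\cW$ does not depend on $M$. Now expose $M$. With probability $1-o(1)$, the conclusion of Proposition \ref{prop:cuts} holds for $\cW$ and $M$.
\end{enumerate}

The multigraph is simple with probability bounded away from $0$, so all these events still have probability $1-o(1)$ after conditioning on simplicity. For $d\ge d_0$, Lemma \ref{lem:friedman} supplies the spectral hypothesis in (3). Fix a graph for which everything above holds.

For odd $U\subseteq T$, define an assignment $x^U$ by
\[
 x^U_e=\mathbf 1\{e\in F_U\}\quad(e\in E(G')),\qquad x^U_{uv}=\mathbf 1\{u\in U\}\mathbf 1\{v\in U\}\quad(uv\in M).
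\]
If $p$ has degree at most $k+1$, then $U\mapsto p(x^U)$ belongs to $\cW$. We have $g_v(x^U)=-1$ if $v$ lies in $U$ and its partner in $M$ does not, and $g_v(x^U)=0$ otherwise. Hence $\Phi(x^U)=\cut_M(U)$. If $\Phi-\eps\in\Sigma_k$, then $\cut_M-\eps$ is a sum of squares of members of $\cW$. Therefore
\[
 \gap_k(G,\mathbf t)\le2^{-c_1N}.
\]
By Lemma \ref{lem:height} and \eqref{eq:c}, the height $A$ of any refutation of degree at most $k$ satisfies $A^2\ge4^{cn}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lasserre}]
Take $t=1$ in the proof above, and evaluate an identity as in Definition \ref{def:lasserre} at $x^U$. There $1-\sum_{e\ni v}x_e=g_v^2$ and $\sum_ex_e=(n-\cut_M(U))/2$. So
\[
 \cut_M(U)-(n-2z)=2\sigma_0(x^U)+2\sum_v\sigma_v(x^U)\,g_v(x^U)^2 .
\]
The right side is a sum of squares of members of $\cW$. Hence $n-2z\le2^{-c_1N}\le2^{-cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
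We may assume $t=\tau\le d/2$. Put $D=\lfloor\gamma t/16\rfloor$ and $q=2D+2$. For $t_0$ large in terms of $\gamma$ we have $D\ge\max\{D_0,\gamma t/32\}$, $q\le\gamma t/4$ and $t\ge20/\gamma^2$.

\begin{enumerate}
\item Lemma \ref{lem:sparse} gives a spanning subgraph $H$ with $m\le Dn$ edges.
\item Proposition \ref{prop:fourier}, with $\Delta=\gamma Dn/6$ and $\delta=e^{-\gamma Dn/192}$, gives a vector $\mathbf b$ with odd sum.
\item As $nt$ is odd, Lemma \ref{lem:completion} gives a subgraph of $G-E(H)$ with degrees $t-b_v$. Set its edges to $1$, and set all other edges outside $H$ to $0$. This turns a refutation of $\Card(G,\mathbf t)$ into one of $\Card(H,\mathbf b)$, of no greater degree or height.
\end{enumerate}

Increase $t_0$ so that $\ln(8q^4)\le\gamma D/1536$. Then $8nq^{n+3}\le(8q^4)^n\le\delta^{-1/8}$, and in particular $n\le\delta^{-1/8}$. Choose $c_2=c_2(\gamma)\le\gamma/48$ so small that $k=\lfloor c_2Dn\rfloor$ satisfies $\binom m{\le k}\le\delta^{-1/8}$. This is possible because $\binom{m}{\le k}\le(e/c_2)^{c_2Dn}$.

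Suppose there is a refutation of degree at most $k$ and height $A$. Then $1\le k\le\Delta/8$, so Proposition \ref{prop:fourier} gives $\gap_k(H,\mathbf b)\le\delta^{3/4}$. By Lemma \ref{lem:height}, $A^2\ge\delta^{-1/2}$, that is, $A\ge e^{\gamma Dn/768}$. Since $D\ge\gamma\tau/32$, the theorem follows.
\end{proof}

\section{Related Work And Concluding Remarks}\label{sec:related}

Linear degree bounds for $\PM(G)$ were known for complete graphs \cite{Gri01}, and for sparse graphs built from Tseitin formulas by gadgets \cite{BGIP01,AR22}. Lift-and-project ranks of the matching and $b$-matching polytopes of complete graphs are studied in \cite{ST99,ALT20}. The general SoS lower bounds for random constraint satisfaction \cite{KMOW17} do not apply here, because a cardinality constraint supports no pairwise uniform distribution. The hardness of even colouring formulas on expanders was raised, for PC, by Buss and Nordstr\"om \cite{BN21}.

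The idea of completing a partial assignment by a perfect matching of the remaining vertices comes from \cite{AR22,BN25}, where it is used once, to fix variables. We use a different completion for every odd set, and pay only through the dimension of $\cW$. The function $\cut_M(U)$ is the central object in the lower bounds for extended formulations by Rothvoss \cite{Rot17} and OpenAI \cite{OAI26}. The latter builds on the approach of Lee, Raghavendra and Steurer \cite{LRS15}, and the analytic content of Section \ref{sec:cuts} is due to \cite{OAI26}. What we add there is the average-case form of the statement, which lets a single sparse random graph stand in for all the matchings of a complete graph. Fourier sums of the kind used in Section \ref{sec:fourier} are a standard way to count graphs with given degrees and other regular structures \cite{MW90,KLP17}. We are not aware of an earlier use of them to build a pseudo-expectation by changing the sign of one peak.

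Three problems remain. The first is to remove the bound on height from Theorems \ref{thm:random} and \ref{thm:expander}. Our functionals have exponentially small errors, and low-degree SoS proofs can require far larger coefficients than such errors tolerate \cite{OD17,RW17}. For unrestricted height, the bound $\Omega(n/\log n)$ of \cite{AR22,BN25} is not improved here. The second is to prove a linear bound for PC. The third is the case of small $t$, and of $t=1$ in particular, on an arbitrary expander. Our first argument uses the independence of $M$ from the rest of the graph. The second needs the error $e^{-\Omega(\gamma Dn)}$ to be smaller than the main term $q^{-n}$, which forces $t$ to be large.

\end{document}
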